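\documentclass[11pt]{article}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Arm}{\operatorname{Arm}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Hopf}{\operatorname{Hopf}}
\newcommand{\chord}{\operatorname{Chord}}
\newcommand{\schord}{\operatorname{sChord}}
\newcommand{\gyradius}{\operatorname{Gyradius}}
\newcommand{\sgyradius}{\operatorname{sGyradius}}

\title{Chord Lengths of Random Polygons from an Arithmetic Progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
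We give a short proof of the theorem of Cantarella, Deguchi, and Shonkwiler on the average squared length of a chord over all rearrangements of the edges of a polygon. Divided by the number of edges that the chord skips, these averages form an arithmetic progression. Its first and last terms can be read off, and the theorem is the linear interpolation between them.

The same progression gives the mean radius of gyration of an open polygon, a closed polygon, or a subarc of either in a single formula. We also recover the exact results for the symmetric measure on plane and space polygons. Here the only further input of substance is the distribution of one edgelength, which we find by looking at a row of a random orthogonal or unitary matrix.
\end{abstract}

\section{Introduction}

In 2012, Jason Cantarella, Tetsuo Deguchi, and Clayton Shonkwiler~\cite{CDS} turned a construction of Hausmann and Knutson~\cite{HK} into an exactly solvable model of random polygons, called the symmetric measure. Their key theorem is a statement about finite averages. If the vectors $e_1,\dots,e_n$ have a sum of length $\ell$, then
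\begin{equation}\label{eq:main}
\frac{1}{n!}\sum_{\sigma\in S_n}\bigl|e_{\sigma(1)}+\dots+e_{\sigma(k)}\bigr|^2
=\frac{k(n-k)}{n(n-1)}\sum_{j=1}^n|e_j|^2+\frac{k(k-1)}{n(n-1)}\,\ell^2 .
\end{equation}
Their formulae for expected chord lengths and radii of gyration all depend on~\eqref{eq:main}, which they prove by an appendix of algebra in Hopf coordinates.

A much shorter proof is already known, because~\eqref{eq:main} is a vector form of the variance formula for sampling without replacement~\cite[Chapter~2]{Cochran}. One splits the square into diagonal and off-diagonal terms, finds the probabilities that a given edge and a given pair of edges are among the first $k$, eliminates the off-diagonal sum by expanding $\ell^2$, and collects coefficients. Equivalently, one solves for the mean inner product of two edges and substitutes it into the expanded square. Zirbel and Millett~\cite{ZM} do this for closed equilateral polygons, where the mean inner product appears in work of Grosberg~\cite{Grosberg}. Cantarella, Schumacher, and Shonkwiler~\cite{CSS} use the two probabilities to average the radius of gyration. These are the simplest earlier arguments that we know.

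Our proof divides the left side of~\eqref{eq:main} by $k$ and observes that the result is an arithmetic progression in~$k$. No pairs are counted, no mean inner product is evaluated, and no coefficients are collected: the fractions in~\eqref{eq:main} come directly from the weights of linear interpolation. The symmetry we use is the one behind the classical argument, and the linearity is implicit in the usual formula for the variance of a sum of equally correlated variables. Since the classical argument takes only a few lines, the saving on~\eqref{eq:main} alone is modest. It is larger for the radius of gyration. The polynomial summations carried out case by case in~\cite{CDS,ZM,CSS} are all replaced by evaluating the progression at a midpoint.

Section~\ref{sec:chords} contains the whole proof of~\eqref{eq:main}. The later sections derive the exact formulae of~\cite{CDS} for radii of gyration, edgelength distributions, and expected chord lengths. No result of that paper is assumed.

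\section{Chord Lengths in an Edge Set Ensemble}\label{sec:chords}

A polygon is a list of $n\ge2$ edge vectors $e_1,\dots,e_n\in\R^d$. Its vertices are $v_0=0$ and $v_k=e_1+\dots+e_k$, and it is closed if $v_n=0$. We write $\chord(k)=|v_k|^2$.

\begin{definition}
A random polygon is \emph{exchangeable} if permuting its edges does not change its distribution. For such a polygon we assume $E|e_1|^2<\infty$ and set
\[
g(k)=\frac1k\,E|v_k|^2,\qquad 1\le k\le n .
\]
\end{definition}

\begin{proposition}\label{prop:progression}
For an exchangeable polygon, $g(1),\dots,g(n)$ is an arithmetic progression. That is,
\begin{equation}\label{eq:interpolation}
g(k)=\frac{n-k}{n-1}\,g(1)+\frac{k-1}{n-1}\,g(n).
\end{equation}
\end{proposition}

\begin{proof}
Permuting the first $k$ edges fixes $v_k$, so the $k$ terms of $|v_k|^2=\sum_{i\le k}\langle e_i,v_k\rangle$ have equal expectations, and $g(k)=E\langle e_1,v_k\rangle$. Hence $g(k+1)-g(k)=E\langle e_1,e_{k+1}\rangle=E\langle e_1,e_2\rangle$ does not depend on~$k$.
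\end{proof}

Following~\cite{CDS}, the \emph{edge set ensemble} $\mathcal P$ of a fixed polygon consists of the $n!$ orderings of its edges. The average of $\chord(k)$ over $\mathcal P$, which is the left side of~\eqref{eq:main}, is denoted $\schord(k,\mathcal P)$.

\begin{theorem}[{\cite[Section~6]{CDS}}]\label{thm:main}
Let $\mathcal P$ be the edge set ensemble of any $e_1,\dots,e_n\in\R^d$, and let $\ell=|e_1+\dots+e_n|$. For $1\le k\le n$,
\[
\schord(k,\mathcal P)=\frac{k(n-k)}{n(n-1)}\sum_{j=1}^n|e_j|^2+\frac{k(k-1)}{n(n-1)}\,\ell^2 .
\]
\end{theorem}

\begin{proof}
A uniformly random ordering of the edges is an exchangeable polygon with $g(1)=\frac1n\sum|e_j|^2$ and $g(n)=\frac1n\ell^2$. Multiply~\eqref{eq:interpolation} by $k$.
\end{proof}

The statement in~\cite{CDS} is the case $d\in\{2,3\}$ and $\sum|e_j|=2$.\footnote{The restatement in the appendix of the arXiv version has an extra factor of $4$ in the $\ell^2$ term. Taking $k=n$ shows that the statement in the body of that paper, which is the one above, is correct.}

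\section{Radius of Gyration and the Midpoint of the Progression}

We now regard $g$ as the affine function of a real variable given by~\eqref{eq:interpolation}.

\begin{definition}
The (squared) \emph{radius of gyration} of $N$ points $p_1,\dots,p_N$ is $N^{-2}\sum_{i<j}|p_i-p_j|^2$. The quantity $\gyradius$ is computed from the $n+1$ vertices of an open polygon, or from the $n$ vertices $v_0,\dots,v_{n-1}$ of a closed one. Its average over an edge set ensemble is $\sgyradius(\mathcal P)$.
\end{definition}

\begin{proposition}\label{prop:midpoint}
For $2\le N\le n+1$, any $N$ consecutive vertices of an exchangeable polygon have expected radius of gyration
\[
\frac{N^2-1}{6N}\;g\!\left(\frac N2\right).
\]
\end{proposition}

\begin{proof}
There are $N-k$ pairs of these vertices which are $k$ edges apart, so the expectation is
\[
\frac1{N^2}\sum_{k=1}^{N-1}k(N-k)\,g(k).
\]
The weights $k(N-k)$ are symmetric about $N/2$ and $g$ is affine, so we may replace each $g(k)$ by $g(N/2)$. The weights sum to $\binom{N+1}{3}$, since $k(N-k)$ counts the three-element subsets of $\{0,\dots,N\}$ with middle element~$k$.
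\end{proof}

\begin{corollary}[{\cite[Section~6]{CDS}}]
For edge set ensembles of open and of closed polygons, respectively,
\[
\sgyradius(\mathcal P)=\frac{n+2}{12(n+1)}\Bigl(\sum_{j=1}^n|e_j|^2+\ell^2\Bigr),
\qquad
\sgyradius(\mathcal P)=\frac{n+1}{12n}\sum_{j=1}^n|e_j|^2 .
\]
\end{corollary}

\begin{proof}
In the first case $N=n+1$ and $g(N/2)=\frac1{2n}\bigl(\sum|e_j|^2+\ell^2\bigr)$. In the second, $N=n$ and $\ell=0$, so $g(N/2)=\frac1{2(n-1)}\sum|e_j|^2$.
\end{proof}

This explains why $\sum|e_j|^2$ and $\ell^2$ have the same coefficient in the first formula: they come from the two ends of a progression which is evaluated at its center.

Other values of $N$ give other known results. A closed exchangeable polygon with unit edges has $g(k)=\frac{n-k}{n-1}$, and Proposition~\ref{prop:midpoint} becomes the formula $\frac{(N^2-1)(2n-N)}{12N(n-1)}$ of Zirbel and Millett~\cite{ZM} for subarcs. Taking $N=n-1$ in an edge set ensemble gives the formula of~\cite{CSS} for the interior vertices of a subdivided edge.

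\section{Edgelengths in the Symmetric Measure}

To treat the plane and space together, let $\F=\R$ when $d=2$ and $\F=\C$ when $d=3$. Put $\beta=\dim_\R\F=d-1$. The Hopf map
\[
\Hopf\colon\F^2\to\R\oplus\F=\R^d,\qquad \Hopf(z,w)=\bigl(|z|^2-|w|^2,\;2z\bar w\bigr),
\]
satisfies $|\Hopf(z,w)|=|z|^2+|w|^2$. A pair of vectors $a,b\in\F^n$ determines the polygon with edges $e_j=\Hopf(a_j,b_j)$. Its length is $|a|^2+|b|^2$ and its last vertex is $(|a|^2-|b|^2,\,2\sum a_j\bar b_j)$. An orthonormal pair therefore gives a closed polygon of length $2$, as Hausmann and Knutson observed~\cite{HK}.

\begin{definition}[\cite{CDS}]
Let $\Arm_d(n)$ be the space of $n$-edge polygons of length $2$ in $\R^d$, and let $\Pol_d(n)$ be the subspace of closed ones. The \emph{symmetric measure} on $\Arm_d(n)$ is obtained by taking $(a,b)$ uniform on the sphere of radius $\sqrt2$ in $\F^{2n}$. On $\Pol_d(n)$ it is obtained by taking $(a,b)$ to be a uniformly random orthonormal pair, that is, the first two columns of a Haar-distributed matrix in $O(n)$ (for $\F=\R$) or $U(n)$ (for $\F=\C$).\footnote{In the plane, \cite{CDS} uses two copies of the sphere or Stiefel manifold. The maps on the two copies differ by $b\mapsto-b$, so each copy gives the measure defined here.}
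\end{definition}

In both cases, permuting the pairs $(a_j,b_j)$ preserves the measure, so these polygons are exchangeable. We need one classical fact about spheres, and include its proof.

\begin{lemma}\label{lem:sphere}
Let $u$ be uniform on the unit sphere of $\R^m$, and let $t=u_1^2+\dots+u_r^2$ with $1\le r<m$. Then $t$ has the beta distribution with parameters $\frac r2$ and $\frac{m-r}2$. In particular, $E(t^2)=\frac{r(r+2)}{m(m+2)}$.
\end{lemma}

\begin{proof}
Write $u$ as a normalized standard Gaussian vector. Then $t=X/(X+Y)$, where $X$ and $Y$ are independent chi-squared variables with $r$ and $m-r$ degrees of freedom. After the substitution $X=st$, $Y=s(1-t)$, the joint density is proportional to
\[
t^{r/2-1}(1-t)^{(m-r)/2-1}\cdot s^{m/2-1}e^{-s/2}.
\]
Integrating out $s$ leaves the stated beta density. A beta variable with parameters $p,q$ has second moment $\frac{p(p+1)}{(p+q)(p+q+1)}$.
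\end{proof}

\begin{proposition}[{\cite[Sections~5 and~9]{CDS}}]\label{prop:edges}
On $\Arm_d(n)$, the variable $|e_j|/2$ has the beta distribution with parameters $\beta$ and $\beta(n-1)$. On $\Pol_d(n)$ with $n\ge3$, the variable $|e_j|$ has the beta distribution with parameters $\beta$ and $\beta(n-2)/2$. For all $n\ge2$,
\[
E(|e_j|^2,\Arm_d(n))=\frac{4d}{n(\beta n+1)},\qquad
E(|e_j|^2,\Pol_d(n))=\frac{4d}{n(\beta n+2)}.
\]
\end{proposition}

\begin{proof}
The length $|e_j|=|a_j|^2+|b_j|^2$ is a sum of $r=2\beta$ squares of real coordinates. For arms, apply Lemma~\ref{lem:sphere} to $(a,b)/\sqrt2$, with $m=2\beta n$.

For closed polygons, $a_j$ and $b_j$ are the first two entries in the $j$th row of a Haar-distributed matrix. Haar measure on a compact group is invariant under right multiplication, so this row is uniform on the unit sphere of $\F^n$. Apply Lemma~\ref{lem:sphere} to the row, with $m=\beta n$. When $n=2$ the two entries are the whole row, so $|e_j|=1$, in agreement with the stated second moment.
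\end{proof}

In~\cite{CDS} the closed case takes two applications of a formula of Lord for the moments. The densities take the coarea formula and a computation of the volumes of level sets in a Grassmannian. The fact about rows which replaces these arguments is standard in random matrix theory~\cite{Meckes}. Berglund~\cite{Berglund} has used blocks of Haar-distributed matrices to study the symmetric measure, and Gaussian coordinates for it appear in~\cite{CGKS}.

\section{Exact Expectations on Arm and Polygon Space}

We now know the first term of each progression, and one more observation determines the rest.

\begin{proposition}[{\cite[Section~7]{CDS}}]
For $1\le k\le n$, the symmetric measures satisfy
\begin{align*}
E(\chord(k),\Arm_d(n))&=\frac{4dk}{n(\beta n+1)},\\
E(\chord(k),\Pol_d(n))&=\frac{n-k}{n-1}\cdot\frac{4dk}{n(\beta n+2)},\\
E(\gyradius,\Arm_d(n))&=\frac{2d(n+2)}{3(n+1)(\beta n+1)},\\
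E(\gyradius,\Pol_d(n))&=\frac{d(n+1)}{3n(\beta n+2)}.
\end{align*}
\end{proposition}

\begin{proof}
Closed polygons have $g(n)=0$, so $g(k)=\frac{n-k}{n-1}\,g(1)$. For arms, the isometry of the sphere which replaces $(a_1,b_1)$ by $(\bar b_1,-\bar a_1)$ negates $e_1$ and fixes $e_2$. The common difference $E\langle e_1,e_2\rangle$ is therefore zero, and $g(k)=g(1)$. In both cases $g(1)=E|e_1|^2$ is given by Proposition~\ref{prop:edges}. The first two formulae are $k\,g(k)$, and the last two are Proposition~\ref{prop:midpoint} with $N=n+1$ and $N=n$.
\end{proof}

Setting $(d,\beta)=(3,2)$ and $(2,1)$ gives the eight formulae of~\cite{CDS}. For instance, closed space polygons have expected radius of gyration $\frac1{2n}$. The equilateral formulae of~\cite[Section~8]{CDS} follow in the same way from $g(1)=4/n^2$, since the edges of an equilateral arm are independent with mean zero.

\section{Future Directions}

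Propositions~\ref{prop:progression} and~\ref{prop:midpoint} use only the bilinearity of the inner product. They remain true with the tensor product in its place, and then give the mean gyration tensor. It would be interesting to know whether the full formula of~\cite{CSS} for subdivided graphs has an equally direct reading in terms of one progression for each subdivided edge.

\end{document}
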